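\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{mod}

\title[Sharp comparison]{On sharp comparison between the length spectrum,
Teichm\"uller and Fenchel--Nielsen metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The length spectrum metric and the Teichm\"uller metric are known to be
locally bi-Lipschitz equivalent for surfaces of bounded geometry. We determine
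the optimal comparison between them, up to universal constants, at every
hyperbolic surface $X$ of the first kind and at every scale. It is governed by
one number $R(X)$, which is essentially the largest injectivity radius plus the
logarithm of the inverse systole. In particular
$d_{qc}(X,Y)\le CR(X)\,d_{ls}(X,Y)$ for all $Y$, however distant, and the
factor $R(X)$ cannot be improved at any $X$. We also find the optimal order of
the constant in the comparison, due to Alessandrini, Liu, Papadopoulos and Su,
between the Fenchel--Nielsen and length spectrum metrics. The constants do not
depend on the topology, and the results apply to surfaces of finite type as
well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be an oriented surface of finite or infinite topological type,
other than the thrice-punctured sphere, and let $X,Y$ be marked hyperbolic
structures on $\Sigma$. Let $K(X,Y)$ be the least dilatation of a
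quasiconformal map $X\to Y$ respecting the markings. Let $L(X,Y)$ be the least
$L$ such that $L^{-1}\le l_Y(\gamma)/l_X(\gamma)\le L$ for all simple closed
geodesics $\gamma$. The Teichm\"uller and length spectrum distances are
\[
d_{qc}=\tfrac12\log K,\qquad d_{ls}=\tfrac12\log L .
\]
The structures at finite distance from $X$ form the spaces
$\mathcal T_{qc}(X)$ and $\mathcal T_{ls}(X)$. Wolpert's inequality says that
$d_{ls}\le d_{qc}$. Our subject is the opposite inequality.

A structure satisfies \emph{Shiga's condition} if it has a pair of pants
decomposition whose curves have lengths in some interval $[\delta,M]$ with
$\delta>0$. Shiga \cite{Shiga} showed that the two distances then define the
same topology. Under the same condition, Alessandrini, Liu, Papadopoulos and Su
\cite{ALPS} bounded the Fenchel--Nielsen distance $d_{FN}$ by a multiple of
$d_{ls}$ on balls, and deduced that the three metrics are locally bi-Lipschitz
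equivalent. They also showed that the equivalence of $d_{qc}$ and $d_{ls}$
fails in the presence of arbitrarily short interior curves. Kinjo
\cite{Kinjo1,Kinjo2} extended first the topological and then the local
bi-Lipschitz equivalence of $d_{qc}$ and $d_{ls}$ to surfaces of bounded
geometry. Pants decompositions with only an upper bound are treated in
\cite{ALPS2,Saric}. In finite type, Choi and Rafi \cite{CR} compared the two
distances on the thick part, with errors depending on the thickness and on the
topology.

We replace the hypotheses of these theorems by a geometric quantity, and find
the exact order in which it enters. Unless geodesic boundary is explicitly
allowed, a \emph{hyperbolic structure} has the form $X=\HH/\Gamma$, with
$\Gamma$ a torsion-free Fuchsian group of the first kind. Cusps are permitted.
Put
\[
R(X)=1+\sup_{x\in X}\inj(x)+\log^+\frac1{\sys(X)}\ \in[1,\infty],
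\]
where $\inj$ is the injectivity radius and $\sys(X)$ is the infimum of the
lengths of closed geodesics. Bounded geometry means $R(X)<\infty$.

Throughout, $C$ and $c$ denote positive \emph{universal} constants, which may
change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. The main
result is the following.

\begin{theorem}\label{th:upper}
If $R(X)$ and $L=L(X,Y)$ are finite, then $R(Y)\le CL\,R(X)$ and
\[
K(X,Y)\le\bigl(1+C(L-1)R(X)\bigr)\bigl(1+C(L-1)R(Y)\bigr).
\]
\end{theorem}

Up to the value of $C$, equality occurs for every value of $L$
(Example~\ref{ex:twist}). The dependence on $R$ is also optimal at each
individual surface. To state this, let
\[
\Omega_X(t)=\sup\{d_{qc}(X,Y): Y\in\mathcal T_{qc}(X),\ d_{ls}(X,Y)\le t\}.
\]

\begin{theorem}\label{th:sharp}
For every hyperbolic structure $X$, with $R(X)$ finite or not,
\[
e^{\Omega_X(t)}-1\asymp R(X)\,t\quad(0<t\le1),\qquad
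\Omega_X(t)\asymp t+\log R(X)\quad(t\ge1).
\]
\end{theorem}

These two theorems give at once the best Lipschitz constant, both locally and
globally.

\begin{corollary}\label{cor:lip}
For every hyperbolic structure $X$, with $Y$ ranging over
$\mathcal T_{ls}(X)\setminus\{X\}$,
\[
\sup_{Y}\frac{d_{qc}(X,Y)}{d_{ls}(X,Y)}\asymp
\limsup_{Y\to X}\frac{d_{qc}(X,Y)}{d_{ls}(X,Y)}\asymp R(X).
\]
On the $d_{ls}$-ball of centre $X$ and radius $D$ we have
$d_{ls}\le d_{qc}\le Ce^{2D}R(X)\,d_{ls}$.
\end{corollary}

For the Fenchel--Nielsen distance we obtain the main theorem of \cite{ALPS},
in its original generality, with the optimal dependence on $\delta$ and $M$.

\begin{theorem}\label{th:FN}
Let $0<\delta\le1\le M$. Let $S_0$ be a hyperbolic surface, possibly with
geodesic boundary, with a pants decomposition whose curves have length at most
$M$ and whose interior curves have length at least $\delta$. Normalize the
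twists of $S_0$ to be at most one full turn. If $S_1$ and $S_2$ are within
$d_{ls}$-distance $D$ of $S_0$, then
\[
d_{FN}(S_1,S_2)\le Ce^{6D}\Bigl(M+\log\frac1\delta\Bigr)d_{ls}(S_1,S_2).
\]
For all $\delta$ and $M$, the factor $M+\log(1/\delta)$ is optimal up to a
universal constant.
\end{theorem}

For surfaces with geodesic boundary, Theorem~\ref{th:upper} applies to the
doubles. It fails if $L$ is computed from the closed curves of the bordered
surface alone (Example~\ref{ex:pants}).

Section~\ref{s:prelim} collects the tools, and Theorem~\ref{th:FN} is proved in
Section~\ref{s:FN}. The proof of Theorem~\ref{th:upper}, in
Section~\ref{s:upper}, uses no decomposition of the surface. We read
cross-ratios at infinity from closed geodesics of length $O(R(X))$, and then
prove an equivariant extension theorem whose bound is polynomial in the
distortion of logarithmic cross-ratios. Theorem~\ref{th:sharp} is proved in
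Section~\ref{s:lower}. Section~\ref{s:finite} contains the consequences for
surfaces of finite type.

\section{The three distances and the boundary map}\label{s:prelim}

Given a pants decomposition $\{\gamma_i\}$, let $\tau_S(\gamma_i)$ be the twist
of $S$ along an interior curve $\gamma_i$, measured as a signed length between
the feet of seams. In this notation the distance of \cite{ALPS} is
\[
d_{FN}(S,S')=\sup_i\max\Bigl(\Bigl|\log\frac{l_S(\gamma_i)}{l_{S'}(\gamma_i)}\Bigr|,\
2\pi|\tau_S(\gamma_i)-\tau_{S'}(\gamma_i)|\Bigr),
\]
with no twist term for boundary curves. We shall often use the fact that
$L^{-1}\le u'/u\le L$ implies
\begin{equation}\label{eq:elem}
\Bigl|\log\frac{\cosh u'}{\cosh u}\Bigr|\le(L-1)u,\qquad
\Bigl|\log\frac{\sinh u'}{\sinh u}\Bigr|\le(L-1)(1+u).
\end{equation}

Let $X=\HH/\Gamma$ and $Y=\HH/\Gamma'$. The markings induce an
orientation-preserving homeomorphism $h$ of $\partial\HH$ with
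$h\Gamma h^{-1}=\Gamma'$; see \cite[Proposition 6]{Tappu}. The number $K(X,Y)$
is the least dilatation of an equivariant quasiconformal extension of $h$. The
next lemma is due to Thurston \cite[Proposition 3.5]{Thurston} in finite area.

\begin{lemma}\label{lem:all}
The inequalities $L^{-1}\le l_Y(\gamma)/l_X(\gamma)\le L$, where $L=L(X,Y)$,
hold for all closed geodesics $\gamma$, simple or not.
\end{lemma}

\begin{proof}
Let $G\le\Gamma$ be the group of a nonelementary incompressible subsurface of
finite type containing $\gamma$. Let $L_0$ be the least Lipschitz constant of a
map $\HH\to\HH$ that is equivariant for $G\to hGh^{-1}$. Then
$l_Y(\gamma)\le L_0\,l_X(\gamma)$. If $L_0>1$, then by
\cite[Theorem 1.3]{GK} an optimal map multiplies distances by exactly $L_0$
along the leaves of a compact geodesic lamination of $\HH/G$. So some measured
lamination, possibly a closed leaf, has length ratio $L_0$. Weighted simple
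closed curves are dense among measured laminations and length is continuous,
so $L_0\le L$. Now exchange $X$ and $Y$.
\end{proof}

A \emph{box} is a set of geodesics $B=[\xi_1,\xi_2]\times[\xi_3,\xi_4]$, where
the points $\xi_j\in\partial\HH$ are distinct and in cyclic order. Its dual is
$B^*=[\xi_2,\xi_3]\times[\xi_4,\xi_1]$. Its Liouville measure is
\[
\Lambda(B)=\iint_B\frac{|d\xi|\,|d\xi'|}{|\xi-\xi'|^2}
=\log\Bigl|\frac{(\xi_1-\xi_3)(\xi_2-\xi_4)}{(\xi_1-\xi_4)(\xi_2-\xi_3)}\Bigr|.
\]
If $D$ is the distance between the geodesics $\xi_2\xi_3$ and $\xi_4\xi_1$,
then
\begin{equation}\label{eq:box}
e^{\Lambda(B)}=\cosh^2(D/2),\qquad e^{-\Lambda(B)}+e^{-\Lambda(B^*)}=1.
\end{equation}
The box is \emph{symmetric} if $\Lambda(B)=\log2$. It then has a \emph{centre},
from which each of the four arcs is seen under a right angle. Put
\[
N(h)=\sup\{\Lambda(hB): B\text{ symmetric}\}\ge\log2 .
\]
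Cutting an arbitrary box into boxes of measure at most $\log 2$ gives
\begin{equation}\label{eq:subdiv}
\Lambda(hB)\le N(h)\bigl(1+2\Lambda(B)\bigr).
\end{equation}

We need three known facts about quasiconformal maps.

First, the Douady--Earle extension of $h$ is equivariant, and the logarithm of
its dilatation is at most $C\|h\|_{cr}$, where $\|h\|_{cr}=\log(e^{N(h)}-1)$ is
the cross-ratio norm. This is proved in \cite{DE} for small norms and in
\cite{HM} for the others. Hence
\begin{equation}\label{eq:DE}
\log K(X,Y)\le C\bigl(N(h)-\log2\bigr).
\end{equation}

Second, by Teichm\"uller's theorem \cite[Chapter III]{Ahlfors}, a
$K$-quasiconformal map of the sphere fixing $0,1,\infty$ moves every other
point by at most $\log K$ in the hyperbolic metric of
$\mathbb C\setminus\{0,1\}$.

Third, say that a quadruple has \emph{shear} $s$ if it is M\"obius equivalent
to $(-e^s,0,1,\infty)$. Let $\Mod(s)$ be the modulus of the family of curves in
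$\HH$ joining $[-e^s,0]$ to $[1,\infty]$. This function has positive
derivative, satisfies $\Mod(s)\Mod(-s)=1$, and is asymptotic to $s/\pi$ at
$+\infty$. So $\Mod(s)\ge1+cs$ for $s\ge0$. If $h$ takes a quadruple of shear
$-\sigma\le0$ to one of shear at least $\sigma$, it follows that
\begin{equation}\label{eq:shear}
K(X,Y)\ge(1+c\sigma)^2 .
\end{equation}

\section{Comparing the Fenchel--Nielsen and length spectrum distances}\label{s:FN}

In this section geodesic boundary is allowed, and $E=M+\log(1/\delta)$. The
logarithmic dependence on $\delta$ in the next proposition already appears in
\cite{ALPS2,Saric}, with constants depending on $M$.

\begin{proposition}\label{prop:twist}
Let $\gamma$ be an interior curve of the decomposition, with length
$l\ge\delta$ and twist $\tau$ in $S$. Suppose that all boundary curves of the
adjacent pairs of pants have length at most $M$ in $S$. If $\tau'$ is the twist
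of $\gamma$ in $S'$ and $L=L(S,S')$, then
\[
|\tau'-\tau|\le C(L-1)(E+|\tau|).
\]
\end{proposition}

\begin{proof}
Put $x_0=\cosh(l/2)$ and $y=\sinh(l/2)$. The adjacent pants form a one-holed
torus or a four-holed sphere. Let $x_j$, $j\ge1$, be the hyperbolic cosines of
the half-lengths of its holes. Okai's formulae \cite{Okai} (see \cite{ALPS3}
for cusps) give simple closed curves $\beta_k$, $k\in\mathbb Z$, with
\[
\cosh\bigl(l_S(\beta_k)/2\bigr)=P+Q\cosh u_k .
\]
For the torus, $u_k=(\tau+kl)/2$, $P=0$ and $Q=\sqrt{y^2+(1+x_1)/2}\,/y$. For
the sphere, with suitable labels, $u_k=\tau+kl$ and
\[
P=\frac{x_1x_4+x_2x_3+x_0(x_1x_3+x_2x_4)}{y^2},\qquad
Q=\frac{\sqrt{F(x_1,x_2)F(x_3,x_4)}}{y^2},
\]
where $F(a,b)=y^2+a^2+2x_0ab+b^2\ge(a+b)^2$. In both cases $P\le x_0Q$.

Fix a sign, and choose $k$ such that $u=u_k$ satisfies
$M+1\le\pm u\le2M+1$. Then $P\le Q\cosh u$ and $l_S(\beta_k)\le CE$. By
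\eqref{eq:elem}, in passing from $S$ to $S'$ each of $P$, $Q$ and
$\cosh(l(\beta_k)/2)$ is multiplied by a factor in $[e^{-\eta},e^\eta]$, where
$\eta=C(L-1)E$. Denoting values in $S'$ by primes, we get
$P+Q\cosh u'\le e^{2\eta}(P+Q\cosh u)$. Therefore
\[
\cosh u'\le(2e^{2\eta}-1)\cosh u\le e^{4\eta}\cosh u .
\]
As $|u|\ge2$, this gives $|u'|\le|u|+5\eta$, and so
$\pm(\tau'-\tau)\le10\eta+(L-1)|k|l$. Finally, $|k|l\le|\tau|+4M+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FN}]
Proposition~\ref{prop:twist}, applied to $(S_0,S_1)$, bounds the twists of
$S_1$ by $Ce^{2D}E$. Apply it again to $(S_1,S_2)$, with $e^{2D}M$ and
$e^{-2D}\delta$ in place of $M$ and $\delta$. Since
$L(S_1,S_2)-1\le2e^{4D}d_{ls}(S_1,S_2)$, this gives the required bound on the
twist terms. The length terms are at most $2d_{ls}(S_1,S_2)$.

For optimality, let $S_0$ contain a pair of pants bounded by an interior curve
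$\gamma$ of length $\delta$ and by two boundary components of length $M$. The
simple orthogeodesic from $\gamma$ to itself in this pair of pants has length
$b$, where $\sinh(b/2)=\cosh(M/2)/\sinh(\delta/4)$. Thus $b\ge E$. A simple
closed geodesic meeting $\gamma$ in $n$ points therefore has length at least
$nE/2$, whatever the twist. A twist by $\sigma$ changes this length by at most
$n\sigma$. So the twist moves $S_0$ by at most $\sigma/E$ for $d_{ls}$, and by
$2\pi\sigma$ for $d_{FN}$.
\end{proof}

\section{Upper bounds for the Teichm\"uller distance}\label{s:upper}

In this section $R=R(X)$ and $L=L(X,Y)$ are finite. We first construct closed
geodesics of length $O(R)$ in prescribed directions.

\begin{lemma}\label{lem:comm}
If two noncommuting elements $\alpha,\beta\in\Gamma$ both move each of the
points $x,y\in\HH$ by at most $r$, then $d(x,y)\le2r+4$.
\end{lemma}

\begin{proof}
The group $\langle\alpha,\beta\rangle$ uniformizes a one-holed torus or a pair
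of pants, and $\tr[\alpha,\beta]$ does not depend on the generating pair. It is
at most $-2$ in the first case and at least $18$ in the second. So
\[
|\det(\alpha\beta-\beta\alpha)|=|2-\tr[\alpha,\beta]|\ge4 .
\]
Put $T=d(x,y)$, and normalize so that $x,y=ie^{\pm T/2}$. For a matrix
$g=(g_{jk})$ we have
$2\cosh d(it,g(it))=g_{11}^2+g_{22}^2+g_{12}^2t^{-2}+g_{21}^2t^2$. Hence the
diagonal entries of $\alpha$ and $\beta$ have modulus at most $\sqrt{2e^r}$,
and the other entries at most $\sqrt{2e^{r-T}}$. Each entry of
$\alpha\beta-\beta\alpha$ then has modulus at most $8e^{r-T/2}$. Thus
$4\le128e^{2r-T}$.
\end{proof}

When a primitive parabolic element of $\Gamma$ is normalized to $z\mapsto z+1$,
we call $\{\operatorname{Im}z>1\}$ its \emph{horoball}. Distinct horoballs are
disjoint. Define the \emph{height} $H(x)$ to be $\operatorname{Im}x$ in this
coordinate if $x$ lies in a horoball, and $1$ otherwise. The function $\log H$
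is $1$-Lipschitz. Constants written $C_\theta$ depend only on $\theta$.

\begin{lemma}\label{lem:dense}
Let $0<\theta<1$ and $H(x)\le1/\theta$. Let $I,J\subset\partial\HH$ be disjoint
closed arcs, each seen from $x$ under an angle at least $\theta$. Then there is
$\gamma\in\Gamma$ with
\[
\gamma(\partial\HH\setminus J)\subset I,\qquad d(x,\gamma x)\le C_\theta R .
\]
In particular, $\gamma$ is hyperbolic, with attracting point $\gamma^+\in I$
and repelling point $\gamma^-\in J$, and $l_X(\gamma)$ is at least the distance
between the geodesics spanning $I$ and $J$.
\end{lemma}

\begin{proof}
We first show that any point $y$ outside the horoballs is moved at most $8R$ by
two noncommuting elements. Some element $\alpha\ne1$ moves $y$ by at most $2R$.
Move $y$ a distance $3R$ directly away from the axis or the fixed point of
$\alpha$, to a point $y'$. Every nontrivial element commuting with $\alpha$
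moves $y'$ by more than $2R$. In the hyperbolic case this holds because
$\cosh(3R)\sinh(e^{-R}/2)>\sinh R$. In the parabolic case it holds because
$\operatorname{Im}y'\le e^{-3R}$. So an element $\beta\ne1$ moving $y'$ by at
most $2R$ does not commute with $\alpha$, and $d(y,\beta y)\le8R$.

Shrink $I$ so that its visual angle is $\theta$. Let $T_0$ be a large number
depending only on $\theta$, and put $T=2(8R+T_0)+5$. Consider the arc of the
circle of centre $x$ and radius $T$ lying over the middle third of $I$. We
claim that it contains a point $y$ outside the horoballs. Otherwise it lies in
a single horoball. The midpoint of its chord is within $C_\theta$ of $x$, so
its height is at most $e^{C_\theta}/\theta$. But the midpoint of a segment of
length $2u$ in a horoball has height at least $\cosh u$, and here
$u\ge T-C_\theta$. This is impossible for large $T_0$.

By the first paragraph and Lemma~\ref{lem:comm}, there is $\alpha\in\Gamma$
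with
\[
d(y,\alpha y)\le8R,\qquad 8R+T_0<d(x,\alpha x)\le2T+8R .
\]
Since $d(y,\alpha^{\pm1}x)\le T+8R$, the law of cosines shows that the angle at
$x$ between $y$ and $\alpha^{\pm1}x$ is at most $Ce^{-T_0/2}$. Let $W_\pm$ be
the half-plane of points closer to $\alpha^{\pm1}x$ than to $x$. It too is seen
from $x$ under an angle at most $Ce^{-T_0/2}$. For large $T_0$, both
half-planes therefore lie over $I$. As $\alpha$ maps the complement of $W_-$
onto $\overline{W_+}$, we get $\alpha(\partial\HH\setminus I)\subset I$.

Construct $\beta$ from $J$ in the same way, and take $\gamma=\alpha\beta$.
\end{proof}

Near a cusp we use \emph{cusp coordinates} on both surfaces, in which
$h(\xi+1)=h(\xi)+1$ and $h(0)=0$. If a symmetric box has centre $x$, any two of
its finite vertices satisfy
\begin{equation}\label{eq:sep}
|\xi_j-\xi_k|\ge\operatorname{Im}x/\sqrt2 ,
\end{equation}
because the sine of half their visual angle is
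$|\xi_j-\xi_k|\operatorname{Im}x/(|\xi_j-x||\xi_k-x|)$.

\begin{lemma}\label{lem:R}
We have $R(Y)\le CLR$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:all} gives $\sys(Y)\ge\sys(X)/L$. Let $y$ be a point of the
universal cover of $Y$, and let $hI\times hJ$ be a symmetric box centred at
$y$. Passing to the dual box if necessary, we may assume by \eqref{eq:box} that
$\Lambda(I\times J)\ge\log2$. Then $I\times J$ contains a symmetric box. Let
$x$ be its centre.

If $H(x)\le10$, Lemma~\ref{lem:dense} gives $\gamma$ with fixed points in $I$
and $J$ and with $l_X(\gamma)\le CR$. The axis of $h\gamma h^{-1}$ passes
within bounded distance of $y$, so this element moves $y$ by at most $CLR$.

If $H(x)>10$, then in cusp coordinates $I$ and $J$ each contain an interval of
length $1$, by \eqref{eq:sep}. So do $hI$ and $hJ$. Seen from $y$, one of these
two arcs is at angle at least $\pi/4$ from $\infty$, and so it has length at
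most $C\operatorname{Im}y$. Hence $\operatorname{Im}y\ge c$, and $z\mapsto z+1$
moves $y$ a bounded distance.
\end{proof}

\begin{proposition}\label{prop:local}
Put $\eta=(L-1)R$. Then $N(h)\le C(1+\eta)$. If $\eta\le1$, then
$\log K(X,Y)\le C\eta$.
\end{proposition}

\begin{proof}
Let $0<\theta\le1/100$, and let $B=[\xi_1,\xi_2]\times[\xi_3,\xi_4]$ be a
symmetric box with centre $x$. There are two cases.

\smallskip\noindent\textbf{Case I:} $H(x)>1/\theta$. In cusp coordinates put
$\kappa=\sup_{\mathbb R}|h(\xi)-\xi|\le1$. By \eqref{eq:sep} and the formula
for $\Lambda$,
\begin{equation}\label{eq:cusp}
\Lambda(hB)\le\log2+C\theta\kappa .
\end{equation}

\smallskip\noindent\textbf{Case II:} $H(x)\le1/\theta$. Apply
Lemma~\ref{lem:dense} to the subarcs of visual angle $\theta$ at the two ends
of $[\xi_2,\xi_3]$, and then to those at the two ends of $[\xi_4,\xi_1]$. We
obtain $\alpha,\beta\in\Gamma$ such that
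\[
B'=[\beta^-,\alpha^-]\times[\alpha^+,\beta^+]\supset B,
\]
and each vertex of $B'$ is within angle $\theta$ of the corresponding vertex of
$B$. In particular $\Lambda(B')\le1$. Let $2u,2v,2w$ be the lengths of
$\alpha,\beta,\alpha\beta$ in $X$. Then $u,v\ge2$ and $u,v,w\le C_\theta R$.

The axes of $\alpha$ and $\beta$ are disjoint and point the same way. If $D$ is
their distance, multiplying the two matrices gives
$\cosh w=\cosh u\cosh v+\sinh u\sinh v\cosh D$. By \eqref{eq:box},
\begin{equation}\label{eq:trace}
2e^{\Lambda(B')}-1=\Phi-\coth u\coth v,\qquad
\Phi=\frac{\cosh w}{\sinh u\sinh v}.
\end{equation}
Thus $\Phi\le C$. The same identity holds for $hB'$ and the corresponding
quantities $u',v',w',\Phi'$ in $Y$. By Lemma~\ref{lem:all} and \eqref{eq:elem},
$\Phi'\le\Phi e^{C_\theta\eta}$. Hence
$\Lambda(hB)\le\Lambda(hB')\le C+C_\theta\eta$.

\smallskip
Taking $\theta=1/100$ in the two cases proves the first assertion.

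Now let $\eta\le1$. By the first assertion and \eqref{eq:DE}, $K=K(X,Y)$ is at
most a universal constant. Extend $h$ to a $K$-quasiconformal map of the sphere
by reflection. Below, $o(1)$ denotes a universal function of $\theta$ that
tends to $0$ with $\theta$.

In Case I, $h$ fixes $0,1,\infty$. The hyperbolic density of
$\mathbb C\setminus\{0,1\}$ is bounded below on bounded sets, so
Teichm\"uller's theorem gives $\kappa\le C\log K$. By \eqref{eq:cusp},
$\Lambda(hB)\le\log2+o(1)\log K$.

In Case II we have $L\le2$, so $u',v'\ge1$, and \eqref{eq:trace} gives
$\Lambda(hB')\le\Lambda(B')+C_\theta\eta$. The set $B'\setminus B$ consists of
at most four boxes $B''$, each of measure at most $C\theta$. The cross-ratios
$e^{-\Lambda(B'')}$ and $e^{-\Lambda(hB'')}$ are within distance $\log K$ of
each other in $\mathbb C\setminus\{0,1\}$. The first tends to $1$ as
$\theta\to0$. The metric is complete, its density tends to infinity at $1$, and
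$K$ is bounded. Therefore $|\Lambda(hB'')-\Lambda(B'')|\le o(1)\log K$.
Subtracting these boxes, we get
\[
\Lambda(hB)\le\log2+C_\theta\eta+o(1)\log K .
\]

This last inequality thus holds for every symmetric box. By \eqref{eq:DE},
$\log K\le C_\theta\eta+o(1)\log K$. Fix $\theta$ so small that the last
coefficient is at most $1/2$.
\end{proof}

For large $\eta$, inequality \eqref{eq:DE} would only give a bound on $K$ that
is exponential in $\eta$. The next proposition replaces it. Its proof is a
continuous form of the estimate of extremal length by sums of squares of
intersection numbers, an idea that comes from \cite{Minsky}; see also
\cite{CR}.

\begin{proposition}\label{prop:ext}
We have $K(X,Y)\le C\,N(h)\,N(h^{-1})$.
\end{proposition}

\begin{proof}
Write $N=N(h)$ and $N'=N(h^{-1})$, and assume that both are finite. Let
$G\le\Gamma$ be finitely generated and nonelementary, and put $S=\HH/G$ and
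$S'=\HH/hGh^{-1}$. Let $\hat S$ and $\hat S'$ be their doubles across the ideal
boundary, or the surfaces themselves if that boundary is empty. They are of
finite conformal type. We identify them topologically by the Douady--Earle
extension of $h$ and its reflection. We shall prove that every essential simple
closed curve $\alpha$ on $\hat S$ satisfies
\begin{equation}\label{eq:ext}
\Ext_{\hat S'}(\alpha)\le CNN'\Ext_{\hat S}(\alpha).
\end{equation}

This suffices. By Kerckhoff's theorem \cite{Kerckhoff}, the dilatation of the
Teichm\"uller map $\hat S\to\hat S'$ is the supremum of the ratios of these
extremal lengths. By uniqueness, this map commutes with the reflections. Its
restriction $S\to S'$ lifts to a $G$-equivariant $CNN'$-quasiconformal map of
$\HH$ that agrees with $h$ on the limit set of $G$. As $G$ exhausts $\Gamma$,
these lifts subconverge to an equivariant extension of $h$.

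Let $q$ and $q'$ be the Jenkins--Strebel differentials on $\hat S$ and
$\hat S'$ with a single cylinder, of height $1$ and with core $\alpha$
\cite{Strebel}. The area $\|q\|$ equals $\Ext_{\hat S}(\alpha)$, and it is also
the least $q$-length of a curve homotopic to $\alpha$. The same holds for $q'$.
Let $\alpha_u$, $0<u<1$, be the closed trajectories of $q$. For almost every
$u$, either $\alpha_u$ lies in one half of $\hat S$, or the ideal boundary of
$S$ cuts it transversally into finitely many arcs. We treat the pieces lying in
$S$; the other half is treated identically.

Let $W$ be the set of lifts of these pieces to $\HH$, with the measure
$\lambda$ given by $du$ times counting measure. Each $\omega\in W$ has two
distinct ideal endpoints. Let $g_\omega$ be the geodesic joining them, and let
$g'_\omega$ be the geodesic joining their images under $h$. No two of the
$g_\omega$ cross. Write $U_r(g)$ for the closed $r$-neighbourhood of $g$, and
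put
\[
m(x)=\lambda\{\omega:x\in U_2(g_\omega)\},\qquad
m'(y)=\lambda\{\omega:y\in U_1(g'_\omega)\}.
\]
Finally, write $|q|=\varphi\,dA$ on $S$ and $|q'|=\varphi'\,dA$ on $S'$, where
$dA$ is the area element of $\HH$.

\smallskip\noindent\textbf{Step 1:} $\int_Sm^2\,dA\le C\|q\|$.

If $x\in U_2(g_\omega)$, then $\omega$ has Euclidean length at least $c$ in the
disc model centred at $x$. Thus $\int_\omega e^{-d(x,z)}ds(z)\ge c$, where $ds$
is hyperbolic length. Let $V_x$ be the union of these curves $\omega$. Since
$du\,ds=\sqrt\varphi\,dA$, integration gives
\[
m(x)\le C\int_{V_x}e^{-d(x,z)}\sqrt{\varphi(z)}\,dA(z).
\]
The function $e^{-3d(x,\cdot)/2}$ is integrable on $\HH$. So, by the
Cauchy--Schwarz inequality,
\[
m(x)^2\le C\int_{V_x}e^{-d(x,z)/2}\varphi(z)\,dA(z).
\]
Integrate over $x$ in a fundamental domain of $G$. By invariance, we may
instead let $z$ range over the fundamental domain and $x$ over $\HH$. For
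$z\in\omega$, the condition $z\in V_x$ means $x\in U_2(g_\omega)$. Step 1
follows, since $\int_{U_2(g)}e^{-d(x,z)/2}dA(x)\le C$ for every geodesic $g$
and every point $z$.

\smallskip\noindent\textbf{Step 2:} $\int_{S'}m'^2\,dA\le CNN'\int_Sm^2\,dA$.

Call a pair $(\omega_1,\omega_2)$ \emph{close} if
$d(g_{\omega_1},g_{\omega_2})\le1$. Fix $y$. The geodesics passing within
distance $1$ of $y$ are covered by a bounded number of boxes of measure at most
$\log2$. The preimage under $h$ of each such box has measure at most $N'$. By
\eqref{eq:box}, all the geodesics of this preimage meet one segment of length
at most $CN'$. Cut these segments into pieces of length at most $1$. This
divides the $\omega$ counted by $m'(y)$ into at most $CN'$ classes, within each
of which all pairs are close. By the Cauchy--Schwarz inequality,
\[
m'(y)^2\le CN'\,(\lambda\times\lambda)
\{\text{close pairs with }y\in U_1(g'_{\omega_1})\cap U_1(g'_{\omega_2})\}.
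\]
Integrate over $S'$ and unfold, summing over $G$-orbits of pairs for each value
of $(u_1,u_2)$. Do the same for $\int_Sm^2\,dA$. It then remains to show, for a
close pair with geodesics $g_1,g_2$ and stabilizer $G_0\le G$, that
\begin{equation}\label{eq:area}
\Area\bigl((U_1(g_1')\cap U_1(g_2'))/hG_0h^{-1}\bigr)\le
CN\Area\bigl((U_2(g_1)\cap U_2(g_2))/G_0\bigr).
\end{equation}

If $G_0$ is nontrivial, then $g_1=g_2$ is the axis of a generator $\gamma$ of
$G_0$. The two areas are then fixed multiples of $l_Y(\gamma)$ and
$l_X(\gamma)$. The box $[\xi,\gamma^n\xi]\times[\gamma^+,\gamma^-]$ has measure
$n\,l_X(\gamma)$. So \eqref{eq:subdiv}, with $n\to\infty$, gives
$l_Y(\gamma)\le2N\,l_X(\gamma)$.

Suppose that $G_0$ is trivial. If $g_1$ and $g_2$ share an endpoint, the right
side of \eqref{eq:area} is infinite. Otherwise they are at a distance
$D\in(0,1]$, and the box $B$ of geodesics crossing both has measure
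$2\log\coth(D/2)$. The point of $g_1$ at distance $t$ from the common
perpendicular is at distance $\operatorname{arcsinh}(\sinh D\cosh t)$ from
$g_2$. Hence the area on the right is at least $c(1+\Lambda(B))$. The same
formulae, applied to $g_1'$ and $g_2'$, bound the area on the left by
$C(1+\Lambda(hB))$. Now \eqref{eq:subdiv} gives \eqref{eq:area}.

\smallskip\noindent\textbf{Step 3:} proof of \eqref{eq:ext}.

Replace each piece of $\alpha_u$, in both halves, by the projection of the
corresponding geodesic $g'_\omega$. The endpoints on the ideal boundary match.
So we obtain a closed curve $\alpha'_u$ on $\hat S'$ homotopic to $\alpha$, and
its $q'$-length is at least $\|q'\|$. By subharmonicity, $\sqrt{\varphi'(z)}$
is at most $C$ times the integral of $\sqrt{\varphi'}$ over the unit ball about
$z$. Therefore the part of $\alpha_u'$ lying in $S'$ has mean $q'$-length at
most
\[
C\int_{S'}m'\sqrt{\varphi'}\,dA\le
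C\Bigl(\int_{S'}m'^2\,dA\Bigr)^{1/2}\|q'\|^{1/2}\le
C\bigl(NN'\|q\|\,\|q'\|\bigr)^{1/2}.
\]
Adding the other half gives $\|q'\|\le CNN'\|q\|$, which is \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
The bound on $R(Y)$ is Lemma~\ref{lem:R}. If $(L-1)R(X)\le1$ or
$(L-1)R(Y)\le1$, the bound on $K$ follows from the second assertion of
Proposition~\ref{prop:local}. Otherwise its first assertion gives
$N(h)\le C(L-1)R(X)$ and $N(h^{-1})\le C(L-1)R(Y)$, and we apply
Proposition~\ref{prop:ext}.
\end{proof}

\section{Lower bounds for the Teichm\"uller distance}\label{s:lower}

The number $R(X)$ is large when $X$ has a short geodesic or a large embedded
disc. In the first case we twist, as in \cite{ALPS,CR}.

\begin{lemma}\label{lem:short}
Suppose that $X$ has a simple closed geodesic of length $e^{-\rho}$, with
$\rho\ge1$. Let $Y$ be obtained by twisting a distance $2\sigma$ along it. Then
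$L(X,Y)-1\le\sigma/\rho$ and $K(X,Y)\ge(1+c\sigma)^2$.
\end{lemma}

\begin{proof}
By the collar lemma, a closed geodesic crossing the given one $n$ times has
length at least $2\rho n$ on both surfaces. The two lengths differ by at most
$2\sigma n$. This proves the first inequality.

Take a quadruple of shear $-\sigma$ whose diagonal $0\infty$ is a lift of the
short geodesic. By symmetry we may assume that the twist along this lift
increases the shear, which it does by $2\sigma$. The other lifts do not cross
the diagonal, and twisting along them moves each of the two remaining vertices
in the same sense. So the new shear is at least $\sigma$, and \eqref{eq:shear}
applies.
\end{proof}

In the second case we deform near the centre of the disc. We write $\BB(p,r)$
for the hyperbolic ball.

\begin{lemma}\label{lem:var}
Let $\nu$ be a Beltrami differential supported in $\BB(p,r)$, where
$\inj(p)\ge\rho\ge2r$. For every closed geodesic, the derivative of the
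logarithm of its length in the direction $\nu$ has modulus at most
$4\|\nu\|_\infty r/\rho$.
\end{lemma}

\begin{proof}
Lift the geodesic to the imaginary axis, and let $l$ be its length. Gardiner's
formula \cite{Gardiner},
$\dot l=\frac2\pi\operatorname{Re}\int\nu z^{-2}dx\,dy$ with the integral taken
over $\{z\in\HH:1\le|z|\le e^l\}$, gives
\[
|\dot l|\le\frac2\pi\int_0^\pi\!\int_0^l|\nu(e^{u+i\phi})|\,du\,d\phi .
\]
Fix $\phi$. The distance between $e^{u_0+i\phi}$ and $e^{u_0+u+i\phi}$ is
$f(u)=2\operatorname{arcsinh}(\sinh(u/2)/\sin\phi)$, which is concave for
$u\ge0$ and vanishes at $0$. The parameters $u$ belonging to one lift of the
ball form a set of diameter at most $f^{-1}(2r)$. The sets belonging to
different lifts are at least $f^{-1}(\rho)\ge(\rho/2r)f^{-1}(2r)$ apart. Their
union is $l$-periodic, so it meets $[0,l]$ in measure at most $2rl/\rho$.
\end{proof}

\begin{proposition}\label{prop:disc}
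There are universal constants $\rho_0,c_0>0$ with the following property. If
$X$ has a point of injectivity radius $\rho\ge\rho_0$, and if
$0<\sigma\le c_0\rho$, then some $Y\in\mathcal T_{qc}(X)$ satisfies
$d_{ls}(X,Y)\le C\sigma/\rho$ and $K(X,Y)\ge(1+c\sigma)^2$.
\end{proposition}

\begin{proof}
Lift the given point to $i\in\HH$. We deform $X$ in small steps, by
quasiconformal maps of $\HH$ fixing $0,1,\infty$. We follow the quadruple
$(-e^s,0,1,\infty)$, starting from $s=-\sigma$. For the current surface $Z$,
let $\rho(Z)$ be the injectivity radius at the projection of $i$.

Suppose that $|s|\le\sigma$ and $\rho(Z)\ge\rho/2$. Put
\[
\psi(z)=\frac{1+e^s}{z(z-1)(z+e^s)} .
\]
Let $\nu$ be the invariant Beltrami coefficient that equals $\bar\psi/|\psi|$
on $\BB(i,1)$ and vanishes off the orbit of this ball. Deform $Z$ by $t\nu$.
The variational formula \cite[Chapter V]{Ahlfors} gives
$\dot s=\frac2\pi\operatorname{Re}\int_\HH\nu\psi\,dx\,dy$ at $t=0$. The ball
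$\BB(i,1)$ contributes at least a universal constant $c_1>0$.

In the disc model centred at $i$, the differential $\psi\,dz^2$ is bounded at
the origin. It has four simple poles on the unit circle, at mutual distances at
least $ce^{-\sigma}$, and no zeros. So its Euclidean $L^{3/2}$-norm is at most
$Ce^{3\sigma}$. The other balls of the orbit lie outside $\BB(i,\rho-1)$, and
thus have total Euclidean area at most $Ce^{-\rho}$. By H\"older's inequality
they contribute at most $Ce^{3\sigma-\rho/3}$. For suitable $c_0$ and $\rho_0$
we get $\dot s\ge c_1/2$.

The image of $-e^s$ is a holomorphic function of $t$ in the unit disc that
omits $0$ and $1$. By Schottky's theorem, $\ddot s$ is bounded near $t=0$ in
terms of $\sigma$ alone. So there is $t_0\le\min(\sigma,1/2)$, depending only
on $\sigma$, such that deforming for time $t_0$ increases $s$ by at least
$c_1t_0/4$. This is one step. We repeat it until $s\ge\sigma$. The total time
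is at most $C\sigma$, provided that $\rho(Z)\ge\rho/2$ throughout.

To verify this proviso, let $f:Z\to Z'$ be a composition of consecutive steps,
the last possibly incomplete, of total time at most $1$. This map and all its
partial compositions are normalized and $e^3$-quasiconformal, so they belong to
a compact family. Hence $f^{-1}$ is conformal outside the orbit of $\BB(i,r)$,
for a universal $r$. Consider a shortest essential loop of $Z'$ based at the
projection $p$ of $i$. Its point at arc length $u\le\rho(Z')$ from either end
is at distance exactly $u$ from $p$. For $u\ge r+1$, the Schwarz lemma bounds
the norm of the derivative of $f^{-1}$ there by $\coth((u-r)/2)$. The excess of
this bound over $1$ is integrable on $[r+1,\infty)$. By compactness, the images
of the two remaining end pieces can be replaced by paths of bounded length to
the base point of $Z$. Thus $\rho(Z)\le\rho(Z')+C$. By induction,
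$\rho(Z)\ge\rho-C(1+\sigma)\ge\rho/2$ at all times, if $c_0$ is small and
$\rho_0$ is large.

At each moment the infinitesimal deformation has norm at most $2$ and is
supported in the projection of $\BB(i,r)$. Integrating Lemma~\ref{lem:var}
gives $d_{ls}(X,Y)\le C\sigma/\rho$ for the final surface $Y$. The bound on $K$
is \eqref{eq:shear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Put $R=R(X)$. Theorem~\ref{th:upper} gives $e^{\Omega_X(t)}\le1+CRt$ for
$t\le1$, and $\Omega_X(t)\le3t+\log R+C$ for $t\ge1$.

Along the twist path of any simple closed geodesic, $d_{ls}(X,\cdot)$ is
continuous and unbounded, so it takes every positive value. By Wolpert's
inequality, $\Omega_X(t)\ge t$. This proves the lower bounds when $R$ is below
any fixed constant.

If $R$ is large and finite, there is $\rho\ge R/3$ such that $X$ has either a
point of injectivity radius $\rho$ or a primitive closed geodesic of length
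$e^{-\rho}$. Such a geodesic is simple. For $t\le1$, apply
Proposition~\ref{prop:disc} or Lemma~\ref{lem:short} with $\sigma=c\rho t$.
This gives $e^{\Omega_X(t)}-1\ge cRt$. If $R=\infty$, the same argument applies
with $\rho$ arbitrarily large. For $t\ge1$, use
$\Omega_X(t)\ge\max(t,\Omega_X(1))$.
\end{proof}

\section{Surfaces of finite type}\label{s:finite}

Let $\Sigma$ have finite type and Euler characteristic $\chi$. Comparing areas
gives $\cosh\inj(x)\le1+|\chi|$. The first assertion below makes the global
bi-Lipschitz theorem of \cite{ALPS} on the thick part quantitative, and needs
only one of the two points to be thick. For the second, let $\|v\|_T$ be the
Teichm\"uller norm of a tangent vector $v$, and let
$\|v\|_{ls}=\frac12\sup_\gamma|d\log l_\gamma(v)|$ be the symmetrized Thurston
norm.

\begin{corollary}
If $\sys(X)\ge\epsilon$, where $0<\epsilon\le1/2$, then for every $Y$
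\[
d_{ls}(X,Y)\le d_{qc}(X,Y)\le C\log\bigl(|\chi|/\epsilon\bigr)\,d_{ls}(X,Y).
\]
Moreover, at every $X$ we have $\max_{v\ne0}\|v\|_T/\|v\|_{ls}\asymp R(X)$.
\end{corollary}

\begin{proof}
Both assertions follow from Corollary~\ref{cor:lip}. For the second, note that
the two norms give the two distances to first order at $X$. For $d_{ls}$ this
holds because the functions $\log l_\gamma$ have locally bounded second
derivatives, uniformly in $\gamma$.
\end{proof}

\begin{example}\label{ex:twist}
Let $\sys(X)=e^{-\rho}\le1/(3|\chi|)$, and let $Y$ be obtained by twisting
along a shortest geodesic. Then $R(X)\asymp R(Y)\asymp\rho$, and
Lemma~\ref{lem:short} gives
\[
K(X,Y)\ge\bigl(1+c(L-1)R(X)\bigr)\bigl(1+c(L-1)R(Y)\bigr).
\]
As the twist varies, $L=L(X,Y)$ takes every value in $[1,\infty)$. So the bound
on $K$ in Theorem~\ref{th:upper} is sharp at all scales, up to the value of
$C$.
\end{example}

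\begin{example}\label{ex:pants}
Let $S_b$ be the pair of pants with three geodesic boundary components of
length $b\ge1$. Then $L(S_1,S_b)=b$. The seams of $S_b$ have length comparable
to $e^{-b/4}$, so the double of $S_b$ has $R\asymp b$. Wolpert's inequality on
the doubles gives $K(S_1,S_b)\ge ce^{b/4}$. Hence no bound polynomial in $L$
and $R$ holds for surfaces with geodesic boundary, if $L$ is computed from
closed curves only.
\end{example}

\end{document}
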